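\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\iu}{\int_0^\infty\! du\,}
\newcommand{\sla}[1]{#1\hspace{-0.62em}/\hspace{0.1em}}

\begin{document}

\begin{center}
{\LARGE\bf Cancelling the Top and $W$ Loops in the\\[3mm]
Higgs Mass with a Flat Fifth Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}
\centerline{\bf Abstract}
\begin{quote}\small
We construct non-supersymmetric models of gauge--Higgs unification on a flat interval
in which the top sector generates no Higgs mass term at one loop, for any top Yukawa
coupling and any compactification scale $1/R$. Color is embedded in a bulk $U(7)$, so
that three periodic top towers come with four antiperiodic ones. With electroweak group
$SO(7)$ the $W$ loop cancels in the same way. Apart from soft terms, only hypercharge
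then contributes, by less than $(0.016/R)^2$. We compute the two-loop term due to the
non-abelian gluons in closed form and show that the one-loop vacuum is unique. The
coefficient of $1/R^2$ in the fine-tuning is about 160 times smaller than in the model of
Panico, Serone and Wulzer at one loop, and about 12 times smaller with this two-loop term
included. A Lorentz invariant version gives a 125 GeV Higgs at $1/R=15$ TeV, with
$\widehat T=0$ at tree level, no new colored states below 7.5 TeV and an estimated tuning
of 1--3\%.
\end{quote}

\section{Introduction}

In Gauge--Higgs Unification (GHU) the Higgs is a Wilson line along a compact dimension,
and its one-loop potential is finite \cite{GHU}. Finite does not mean small, however.
The top and gauge loops produce a mass term proportional to the squared Kaluza--Klein (KK)
masses, and experiment requires these to lie far above the weak scale.

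On a flat $S^1/\Z_2$, the minimal models predict too light a top and Higgs \cite{SSS}.
Both can be made heavier by breaking Lorentz invariance along the fifth dimension
\cite{PSW0}. Panico, Serone and Wulzer (PSW) \cite{PSW} added a mirror symmetry, which
pairs each periodic fermion with an antiperiodic one and cancels part of the mass term.
Their model passed the electroweak precision tests for $1/R\geq4.7$ TeV and had colored
fermions at 1--2 TeV. Its sensitivity \cite{BG} is $C\simeq100$ at $1/R=4.5$ TeV and
grows as $1/R^2$.

Later models, warped \cite{ACP} and flat \cite{PSS}, have custodial symmetries which protect
$\widehat T$ and the $Z\bar b_Lb_L$ coupling \cite{ACDP}. They are tuned at least at the
level $v^2/f^2$, where $f$ is the Higgs decay constant, and moderate tuning requires light
colored partners \cite{PRTW}. Twin Higgs models \cite{twin,GT} remove the need for these
partners. With a new source of quartic coupling they can be untuned at $f\simeq1$ TeV
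\cite{CGMS,DMS}. Even there, the top sector leaves a one-loop mass term of order
$y_t^4f^2/16\pi^2$. For $f\gg v$ the resulting sensitivity in \cite{DMS} is
\begin{equation}
\Delta_{\rm twin}=\frac{3y_t^4f^2}{8\pi^2m_H^2}\,.
\label{Dtwin}
\end{equation}

Our purpose is to remove this last one-loop term. A massless antiperiodic tower contributes
to the mass term $-3/4$ times as much as a periodic one. A mirror symmetry therefore leaves
one quarter of the top loop. Since the top has \emph{three} colors, \emph{four} antiperiodic
partners leave nothing. We place the seven towers in one multiplet of a bulk $U(7)$ gauge
group, which forces their couplings to be equal.

Both ingredients have precedents. The factor $3/4$ is well known \cite{HTY}. Sakamoto and
Takenaga \cite{ST} used it to cancel the total mass term of an $SU(3)$ theory by a choice
of flavor numbers. Their condition balances gauge fields against matter, with all Higgs
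couplings fixed by the gauge coupling. Their examples rely on massless bulk scalars and
do not include the Standard Model (SM) fermions. Cai, Cheng and Terning \cite{CCT} related the
top to three uncolored partners through a bulk $SU(6)$, and were left with a term of order
$y_t^4f^2/16\pi^2$. A bulk $SU(7)$ appears in \cite{GT}, again with three twin colors. A
complete one-loop cancellation is known in folded supersymmetry \cite{folded}, where it
requires light scalar partners. The new feature here is an exact cancellation within the
top sector alone, for arbitrary $y_t$, in which all the cancelling states are heavy.

We study two models. In model A, based on $SO(7)$, the $SU(2)_L$ loop also cancels exactly.
In model B, based on $SO(8)$, this loop is only suppressed, but 5D Lorentz invariance is
unbroken and the LHC constraints are weaker. In both, the top sector first contributes to
the mass term at two loops, up to a soft term. We compute the gluon part of this
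contribution. It takes back a good part of the one-loop gain, so we quote the tuning both
with and without it.

Section 2 defines the models and derives the potential. Section 3 treats the electroweak
observables and the tuning, and section 4 concludes. The determinants, the uniqueness of the
vacuum and the two-loop calculation are worked out in three appendices.

\section{The Effective Lagrangian}

The fifth dimension is the interval $0\leq y\leq L=\pi R$. The bulk gauge group is
$U(7)\times SO(N)$, with $N=7$ in model A and $N=8$ in model B. The group
$SU(2)_L\times SU(2)_R$ acts on the first four components of the $SO(N)$ vector. We write
this vector as $q\oplus q'\oplus s$, where $q$ and $q'$ are the doublets with
$T^3_R=-1/2$ and $+1/2$. A hidden $SU(2)'$ acts on the remaining components $s$. It is the
full $SO(3)$ for $N=7$ and one factor of $SO(4)$ for $N=8$. The boundary conditions preserve
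\begin{equation}
\begin{array}{ll}
y=L:&U(7)\times SO(N-1)\,,\\[1mm]
y=0:&SU(3)_c\times SU(4)\times SU(2)_L\times U(1)_Y\times SU(2)'\,,
\end{array}
\end{equation}
where $Y=T^3_R+\frac23\Pi_c$ and $\Pi_c={\rm diag}(1,1,1,0,0,0,0)$. The only scalar zero
mode is one Higgs doublet. Its expectation value rotates the direction left invariant by
$SO(N-1)$ into
\begin{equation}
\hat n=(0,0,0,\sin\theta,0,\dots,\cos\theta)\,,\qquad \theta=h/f\,,\qquad
\sigma\equiv\sin^2\theta\,.
\end{equation}

The bulk fermions are a top multiplet $\Psi$ in the $({\bf 7},{\bf N})$ and seven fields
$\chi_i$ in the $({\bf 1},{\bf N})$. A global bulk $SO(7)$ rotates the $\chi_i$, whose role is
to raise the Higgs quartic coupling. The Lagrangian is
\begin{eqnarray}
{\cal L}&=&-\frac1{g_*^2L}\Big(\frac14F^A_{\mu\nu}F^{A\mu\nu}
+\frac12F^A_{\mu5}F^{A\mu5}\Big)
-\delta(y)\,\frac r{4g_*^2}\big(W_{\mu\nu}^2+W_{\mu\nu}'^{\,2}\big)+{\cal L}_{U(7)}
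\nonumber\\
&&+\,\overline\Psi\big(i\sla D_4-k\gamma^5D_5\big)\Psi
+\sum_i\overline\chi_i\big(i\sla D_4-k_\chi\gamma^5D_5\big)\chi_i+\delta(y)\,{\cal L}_0\,,
\label{lag}
\end{eqnarray}
with ${\rm tr}\,t^At^B=\delta^{AB}$ in the vector representation. Here $W$ and $W'$ are the
$SU(2)_L$ and $SU(2)'$ fields, and $k,k_\chi$ are Lorentz violating factors as in
\cite{PSW}. We take the corresponding factor of the $U(7)$ gauge fields equal to $k$. This
choice does not affect the one-loop cancellations, but it makes the two-loop term
computable in closed form. The two models are
\begin{equation}
{\rm A}:\ \ N=7,\ \ r=0\,;\qquad\qquad {\rm B}:\ \ N=8,\ \ k=k_\chi=1\,.
\end{equation}
The electroweak sector of model B is a flat version of the twin construction of \cite{GT}.
Bulk fermion masses, which are odd under $y\to-y$, are set to zero.

At each boundary $\Psi_L$ vanishes on the components with parity $-1$, and $\Psi_R$ on those
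with parity $+1$. The parities are
\begin{equation}
P_L=1-2\hat n\hat n^T\,,\qquad P_0=(2\Pi_c-1)\otimes(2\Pi_q-1)\,,
\label{par}
\end{equation}
where $\Pi_q$ projects on $q$. The $SU(4)$ components thus obey the conditions of the
colored ones at $y=L$ and the opposite conditions at $y=0$. The colored zero modes are
$q_L=(t_L,b_L)$ and $t_R$. The other zero modes are left-handed quartets of $SU(4)$: a
doublet $E_L$ with $Y=1/2$, and $N-5$ SM singlets.

The term ${\cal L}_0$ contains the remaining SM fermions, a right-handed quartet $E_R$ with the
charges of $E_L$, and $N-5$ right-handed neutral quartets. A boundary mixing gives $E$ a
mass $M_E\ll1/R$. The anomaly at $y=L$ is half that of $N-1$ left-handed and one right-handed
$\bf7$. It is the restriction of a bulk invariant polynomial, so a Chern--Simons term moves
it to $y=0$. The total there is the anomaly of the zero modes, which the localized fermions
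cancel. We neglect all SM Yukawa couplings except $y_t$ and do not construct a flavor sector.

Finally, write $\chi_i$ in terms of Weyl spinors as $(\xi_i,\bar\eta_i)$. At $y=L$ it obeys the
same condition as $\Psi$. At $y=0$ we impose, for $i=1,2,3$,
\begin{equation}
\eta=\xi\tan\beta\quad\mbox{on }q\oplus q'\,,\qquad
\xi=\eta\tan\beta\quad\mbox{on }s\,.
\label{chibc}
\end{equation}
For $i=4,\dots,7$ we impose the opposite conditions, obtained from
$(\xi,\eta)\to(\eta,-\xi)$. The small angle $\beta$ represents boundary Majorana masses,
taken equal for simplicity. These conditions preserve $SU(2)_L\times SU(2)_R$.

\subsection{Mass Spectrum and Higgs Potential}

Define $\ell=L/k$, $\ell_\chi=L/k_\chi$ and $m_T=\pi/\ell=k/R$. As shown in appendix A, for
$M_E=0$ the fermion masses which depend on the Higgs solve
\begin{equation}
\begin{array}{lll}
\Psi:&\sin^2m\ell=\sigma/2\ \ \mbox{(3 towers)},&\cos^2m\ell=\sigma/2\ \ \mbox{(4 towers)},\\[1mm]
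\chi:&\sin^2m\ell_\chi=\sigma_\chi\ \ \mbox{(3 towers)},&
\cos^2m\ell_\chi=\sigma_\chi\ \ \mbox{(4 towers)},
\end{array}
\label{spec}
\end{equation}
where $\sigma_\chi=\sin^2\beta+\sigma\cos2\beta$. For $\sigma\ll1$,
\begin{equation}
f=\frac{\sqrt2}{g_*L}\,,\qquad g^2=\frac{g_*^2}{1+r}\,,\qquad
y_t=\frac1{\ell f}\,,\qquad \frac{m_t}{m_W}=k\sqrt{1+r}\,.
\label{match}
\end{equation}
The top mass therefore fixes $k$ in model A and $r$ in model B. The four partner towers,
and the lightest new colored states, start at $m_T/2$.

Up to constants, the one-loop potential is the sum of
\begin{eqnarray}
V_t&=&-\frac1{4\pi^2\ell^4}\iu u^3\Big[3\ln\Big(\sinh^2u+\frac\sigma2\Big)
+4\ln\Big(\cosh^2u-\frac\sigma2\Big)\Big]\,,\label{Vt}\\
V_\chi&=&-\frac1{4\pi^2\ell_\chi^4}\iu u^3\Big[3\ln(\sinh^2u+\sigma_\chi)
+4\ln(\cosh^2u-\sigma_\chi)\Big]\,,\label{Vchi}\\
V_g&=&\frac3{16\pi^2L^4}\iu u^3\Big[2\ln\Big(D+\frac\sigma2\Big)
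+\ln\Big(D_Z+\frac\sigma2\Big)\nonumber\\
&&\hspace{3.6cm}+\,(N-5)\ln\big(D+w(1-\sigma)\big)\Big]\,.\label{Vg}
\end{eqnarray}
Here $w=1$ in model A and $w=1/2$ in model B, $1/D_Z=1/D+1/D_Y$, and
\begin{equation}
D=\sinh^2u+r\,u\sinh u\cosh u\,,\qquad
D_Y=\sinh u\cosh u\,\Big(\tanh u+b\,k\tanh\frac uk\Big)\,,
\label{DD}
\end{equation}
with $1+b=g_*^2/g'^2$.\footnote{The $SU(7)$ fields contribute $32g_*^2/(21g_s^2)$ to $b$. The
free coupling of the overall $U(1)\subset U(7)$ supplies the rest, which is positive in both
models.}

We write the potential as $\mu^2|H|^2+\lambda|H|^4+\dots$, so that $\mu^2=2V'(0)/f^2$, where
the prime denotes $d/d\sigma$. Expanding in powers of $e^{-2u}$ gives
\begin{equation}
I_+=\iu\frac{u^3}{\sinh^2u}=\frac32\sum_{j\geq1}\frac1{j^3}=\frac32\zeta(3)\,,\qquad
I_-=\iu\frac{u^3}{\cosh^2u}=\frac32\sum_{j\geq1}\frac{(-1)^{j-1}}{j^3}=\frac34I_+\,.
\end{equation}
Hence, for every $k$, $r$ and $R$,
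\begin{equation}
V_t'(0)=-\frac{3I_+-4I_-}{8\pi^2\ell^4}=0\,.
\label{topzero}
\end{equation}
The three colored towers alone would have given $\mu^2=-\mu_0^2$, where
\begin{equation}
\mu_0^2=\frac{9\zeta(3)}{8\pi^4}\,y_t^2m_T^2\,.
\label{mu0}
\end{equation}
With three partners the result would be $-\mu_0^2/4$.

In model A, $D=\sinh^2u$ and the same combination appears in the gauge sector:
\begin{equation}
V_g'(0)=\frac3{32\pi^2L^4}\Big(3I_+-4I_-+\iu\frac{u^3}{D_Y}\Big)\,.
\end{equation}
Only hypercharge survives. For $k\geq1$ we have $D_Y\geq(1+b)\sinh^2u$, so that
\begin{equation}
0<\mu_Y^2\leq\frac{9\zeta(3)}{64\pi^4}\,\frac{g'^2}{R^2}\,.
\label{muY}
\end{equation}
\emph{For $\beta=M_E=0$, this is the entire one-loop mass term of model A.}
Eqs.~(\ref{topzero}) and (\ref{muY}) are our main result.

In model B the bound (\ref{muY}) is saturated, and the two $SU(2)$ groups leave
\begin{equation}
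\mu_W^2=\frac{9g_*^2}{64\pi^4R^2}\iu\frac{u^3}{D(D+1/2)}\,.
\label{muW}
\end{equation}
In both models the mass of $E$ adds a soft term, bounded in appendix A by
\begin{equation}
0\leq\mu_E^2\leq\frac{7\zeta(3)}{8\pi^2}\,y_t^2M_E^2\,.
\label{muE}
\end{equation}

The quartic terms do not cancel. A tower with masses $|x+2\pi j|/2\ell$, $j\in\Z$, contributes
$3\,{\cal C}(x)/(16\pi^2\ell^4)$, where \cite{HTY,ST}
\begin{equation}
{\cal C}(x)=\sum_{j\geq1}\frac{\cos jx}{j^5}
=\zeta(5)-\frac{\zeta(3)}2x^2+\frac{x^4}{24}\Big(\frac{25}{12}-\ln x\Big)+O(x^6)\,.
\label{Cx}
\end{equation}
Using $3\,{\cal C}(x)+4\,{\cal C}(x+\pi)=\frac14{\cal C}(2x)-{\cal C}(x)$ with
$x=2m_t\ell$, we obtain
\begin{equation}
V_t=\frac{3m_t^4}{8\pi^2}\Big(\ln\frac{m_*}{m_t}+\frac34\Big)+O(m_t^6\ell^2)\,,\qquad
m_*=\frac{e^{4/3}}{2^{7/3}\ell}\simeq0.24\,m_T\,.
\label{CW}
\end{equation}
This is the SM top loop in the $\overline{\rm MS}$ scheme, with $\mu^2$ and $\lambda$ both
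vanishing at the scale $m_*$.

For small $\beta$, eq.~(\ref{CW}) also gives $V_\chi$. One replaces $m_*$ by
$m_{*\chi}=0.24\,k_\chi/R$ and $m_t^2$ by $M^2+y_\chi^2h^2/2$, with $M=\beta/\ell_\chi$ and
$y_\chi=k_\chi g_*$. The light states are three Dirac doublets and some singlets of mass $M$.
Only neutral components couple to $h$, so they do not affect $h\to\gamma\gamma$. At leading
order in $\beta$,
\begin{equation}
\mu_\chi^2=\frac{3y_\chi^2M^2}{4\pi^2}\Big(\ln\frac{m_{*\chi}}M+\frac12\Big)\,,\qquad
\lambda_\chi=\frac{3y_\chi^4}{8\pi^2}\ln\frac{m_{*\chi}}M\,.
\label{muchi}
\end{equation}
Raising $m_H$ with extra bulk fermions is a standard device \cite{CO}. Choosing three periodic
and four antiperiodic ones avoids the accompanying mass term of order $1/R^2$. Neglecting
gauge thresholds and the running of $y_\chi$, the measured Higgs mass requires
\begin{equation}
\lambda_\chi=\lambda_{\rm SM}(m_*)\,.
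\label{mh}
\end{equation}

All the contributions to $\mu^2$ found so far are positive. Symmetry breaking is triggered by a
kinetic term at $y=0$ for the $SU(4)$ components of $\Psi$, which renormalization requires in
any case. Let its coefficient be $\delta\,\ell$. In the partner towers it replaces $u$ by
$u+{\rm artanh}(\delta u)$, which at first order means $\ell\to\ell(1+\delta)$. Thus
\begin{equation}
\mu_\delta^2=-4\delta\,\mu_0^2\,.
\label{mudelta}
\end{equation}

The resulting vacuum is the true one. In appendix B we prove that if
\begin{equation}
k\geq1\,,\qquad g'^2\leq0.4\,g_*^2\,,\qquad 0\leq\beta<\frac\pi4\,,\qquad
k_\chi^4\cos^22\beta\geq\frac34\,,
\label{cond}
\end{equation}
then a stationary point of the full one-loop potential with $0<\sigma<1/2$ is its unique
global minimum on $0\leq\sigma\leq1$. These conditions hold for all the parameters used below.

\subsection{Cut-off and Two-Loop Corrections}

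We estimate the cut-off $\Lambda$ with the criterion of \cite{PSW}, that the fermion vacuum
polarization equals the tree-level term. Each $SO(N)$ vector has Dynkin index one, so the
strongest condition is
\begin{equation}
\Lambda R\,\frac{g_*^2}{24\pi}\,7(k+k_\chi)\sim1\,.
\end{equation}
With the parameters of table~1 this gives $\Lambda\sim8/R$ in model A and $\Lambda\sim4/R$ in
model B, to be compared with $4/R$ in \cite{PSW}. In both cases $\Lambda\sim4m_T$.

The cancellation (\ref{topzero}) is not protected beyond one loop. We expect the largest
correction from the strong interactions, which distinguish the triplet from the quartet.
Two-loop Wilson line potentials are known on the circle \cite{circle}. Appendix C computes the
gluon correction on the interval. For the 47 generators of $SU(7)$ other than the $U(1)$ which
commutes with $SU(3)\times SU(4)$, the result is
\begin{equation}
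\mu_s^2=\kappa\,\mu_0^2\,,\qquad
\kappa=\frac{39g_s^2}{64\pi^2}\ln\frac{c\,\bar\mu}{m_T}\,,\qquad
c=\frac{2\pi}{2^{97/78}}\exp\Big(\gamma_E-\frac54-\frac{\zeta'(3)}{\zeta(3)}\Big)\simeq1.60\,.
\label{kappa}
\end{equation}
Here $\bar\mu$ is the $\overline{\rm MS}$ scale. The boundary term runs as
$d\delta/d\ln\bar\mu=39g_s^2/256\pi^2$, so that $\kappa-4\delta$ is scale independent. For
$g_s^2=0.87$ we find $\kappa=0.025$ at $\bar\mu=m_T$ and $\kappa=0.10$ at $\bar\mu=4m_T$. We use
the second value, which corresponds to specifying the parameters at the cut-off.

We have not computed the other two-loop terms. The omitted $U(1)$ has squared charges $2/21$
and $3/56$ on the triplet and the quartet, against Casimirs $4/3$ and $15/8$. By power counting,
$SO(N)$ exchange should contribute a few percent of $\mu_0^2$. In model A a Lorentz violating
operator with three $y$ derivatives, suppressed by $1/\Lambda^2$, would have a similar effect.
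As in \cite{PSW}, we assume that the boundary operators not written explicitly are no larger
than their radiatively induced values.

\section{Phenomenological Bounds}

We consider flavor and CP conserving observables. The light fermions sit at $y=0$, so the
universal parameters of \cite{BPRS} follow from expanding the kernel (\ref{gker}) in the
momentum. At tree level and leading order in $\alpha=m_WR$,
\begin{equation}
\widehat S=\frac23\pi^2\alpha^2\,,\qquad \widehat T=0\,,\qquad
W=\frac{\pi^2\alpha^2}{3(1+r)}\,,\qquad
Y=\frac{1+b/k^2}{1+b}\,\frac{\pi^2\alpha^2}3\,.
\label{obl}
\end{equation}
The value of $\widehat S$ is that of \cite{PSW}, while their $\widehat T=\pi^2\alpha^2$ is
removed by custodial symmetry.

The $b_L$ has the protected embedding of \cite{ACDP}. It is orthogonal to the plane in which
$\hat n$ rotates, so it does not mix and its profile is flat. The components of the $Z$ to which
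it couples have the profile $\cos p(L-y)/\cos pL$, with $p=m_Z$ for $SO(N)$ and $p=m_Z/k$ for
$U(7)$. Averaging over $y$ gives
\begin{equation}
\delta g_b=-\frac{m_Z^2L^2}3\Big(\frac12-s_W^2+\frac{2s_W^2}{3k^2}\Big)\,,\qquad
|\delta g_b|\lesssim2\alpha^2\,.
\end{equation}
The light doublets add at one loop (see appendix A)
\begin{equation}
\widehat S_{\rm loop}=\frac{3y_\chi^2m_W^2}{32\pi^2M^2}\,,\qquad
W_{\rm loop}=\frac{g^2m_W^2}{120\pi^2}\Big(\frac3{M^2}+\frac4{M_E^2}\Big)\,.
\label{loop}
\end{equation}
Loops of KK states are suppressed by $\sigma/16\pi^2$ and are not included.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|cc}
&model A&model B\\ \hline
$(k,\,k_\chi,\,r)$&$(1.80,\,1.61,\,0)$&$(1,\,1,\,2.22)$\\
$f$ (TeV)&10.7&6.0\\
$m_T/2$ (TeV)&13.5&7.5\\
$M$, $M_E$ (TeV)&0.8, 1.0&1.0, 1.0\\ \hline
$10^4\,\widehat S$&2.9&2.7\\
$10^4\,W$&1.1&0.44\\ \hline
top loop without partners, eq.~(\ref{mu0})&825&256\\ \hline
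top sector, one loop&0&0\\
$SU(2)_L\times SU(2)'$, one loop&0&$<6$\\
hypercharge, eq.~(\ref{muY})&$<7$&7\\
$\chi$, eq.~(\ref{muchi})&16&22\\
$E$, eq.~(\ref{muE})&$<9$&$<9$\\
gluons, two loops, eq.~(\ref{kappa})&82&25\\ \hline
$\Delta$, eq.~(\ref{Delta})&115&70
\end{tabular}
\caption{\small Two points with $1/R=15$ TeV and $m_H=125$ GeV. The entries in the lower part
are $2|\mu_i^2|/m_H^2$. The top loop without partners is shown for reference and is not part
of the sum.}
\end{center}
\end{table}

Table~1 shows one point for each model. It is obtained by inserting into the formulae above
rounded values of the SM couplings in the multi-TeV range \cite{But}: $y_t=0.8$, $g=0.63$,
$g'=0.37$, $g_s^2=0.87$ and $\lambda_{\rm SM}=0.08$. Eq.~(\ref{mh}) fixes $k_\chi$ in model A and
$M$ in model B. Higher orders can change the non-zero entries by some tens of percent.

At both points the LEP parameters $\epsilon_{1,2,3}$ shift by about $10^{-4}$, well below their
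experimental errors of about $9\times10^{-4}$ \cite{PSS}. The shift in $g_b$ is negligible. A
stronger test is now provided by Drell--Yan production. CMS measures $W$ with an uncertainty of
about $0.5\times10^{-4}$ and a central value roughly two standard deviations below zero
\cite{CMS}. We do not attempt a global fit, and use $W<0.5\times10^{-4}$ as a working criterion.
Model B satisfies it at $1/R=15$ TeV. Model A needs about 26 TeV. The model of \cite{PSW} needs
21 TeV from its tree-level contribution alone.

\subsection{Sensitivity and Fine-Tuning}

The weak scale is fixed by $\mu^2\simeq-m_H^2/2$. The only negative term is (\ref{mudelta}), and
it must balance all the others. Therefore
\begin{equation}
\Delta\equiv\frac{\partial\ln v^2}{\partial\ln\delta}\simeq
1+\frac2{m_H^2}\big(\mu_Y^2+\mu_W^2+\mu_\chi^2+\mu_E^2+\mu_s^2\big)\,.
\label{Delta}
\end{equation}
The two points require $\delta\simeq0.035$ and $0.07$. The measure $C$ of \cite{PSW} refers to
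$\ln\alpha$, so for the parameter $\delta$ it equals $\Delta/2$. Since other parameters enter
$\mu^2$ with higher powers, we give up this factor of two and compare $\Delta$ itself with $C$.

The soft terms grow only logarithmically with $1/R$. The behavior at large $1/R$ is then described
by the coefficient of $(R\cdot{\rm TeV})^{-2}$ in the sensitivity:
\begin{center}
\begin{tabular}{l|c}
PSW \cite{PSW}, one loop&4.9\\
eq.~(\ref{Dtwin}), twin top as heavy as the partners of model A&2.5\\
eq.~(\ref{Dtwin}), same $f$ as model A&0.51\\ \hline
model A, one loop&$\leq0.031$\\
model A, with eq.~(\ref{kappa}) at $\bar\mu=m_T$&0.12\\
model A, with eq.~(\ref{kappa}) at $\bar\mu=\Lambda$&0.40
\end{tabular}
\end{center}
We evaluated eq.~(\ref{Dtwin}) with our value $y_t=0.8$. The value $0.94$ used in \cite{DMS}
would make those two entries larger.

At one loop, model A gains a factor of about 160 over \cite{PSW} and about 17 over
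eq.~(\ref{Dtwin}) at equal $f$. Including our two-loop term at the cut-off, the gain over
\cite{PSW} is about 12. The gain over eq.~(\ref{Dtwin}) is then about 6 at equal partner mass.
At equal $f$ it is only 1.3, which is within the uncertainty of the terms we have not computed.

Model B gives the best result under present constraints. Its $\Delta\simeq70$ corresponds to a
tuning of 1--3\%, depending on the factor of two above. Extrapolated to 21 TeV, where it meets
the same criterion on $W$, the model of \cite{PSW} has $C\simeq2000$. At this scale, however,
model B is dominated by soft and gauge terms. With three partners its top sector would contribute
about 64, so the fourth partner matters much less than in model A, where it removes about 200.

\section{Conclusions}

On a flat interval, four antiperiodic towers cancel the one-loop Higgs mass term of three periodic
ones. A bulk $U(7)$ applies this fact to the three colors of the top, and a bulk $SO(7)$ applies
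it to the three weak gauge bosons. The partial cancellation of \cite{PSW} thereby becomes
complete, with no condition on the Yukawa or gauge couplings. The residual one-loop term of order
$y_t^4f^2/16\pi^2$ found in twin and quirky models is absent. The cancellations, the uniqueness of
the one-loop vacuum and eq.~(\ref{kappa}) are exact at the stated loop order. The numerical tuning
is an estimate, and it assumes small boundary terms.

These models do not solve the little hierarchy problem. The bound on $W$ pushes them to scales at
which the two-loop term implies a tuning of about a percent, and twin models with $f\simeq1$ TeV
remain less tuned. The gain is that the cancelling states, and all new colored states, can lie near
10 TeV at the tuning which \cite{PSW} needed for 1--2 TeV. The accessible new states are uncolored
doublets near 1 TeV and a hidden sector. We have not studied their collider limits or their
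cosmology, nor the flavor structure.

\appendix

\section{Holographic Determinants}

We use the holographic method \cite{holo}. The Higgs enters only through $\hat n$ at $y=L$. With
Dirichlet conditions at $y=0$ for all components of $A_\mu$ and $\Psi_L$, a bulk rotation would
remove $\hat n$. The potential is therefore given by the determinant of the boundary kernel,
restricted to the fields which are free at $y=0$. Momenta are Euclidean.

\subsection*{The top multiplet}

The kernel of $\Psi_L$ is proportional to $\tanh u$ for $P_L=+1$ and to $\coth u$ for $P_L=-1$,
with $u=p\ell$. It thus equals
\begin{equation}
\tanh u+\frac{\hat n\hat n^T}{\sinh u\cosh u}\,.
\end{equation}
Restricted to a subspace with projector $\Pi$, its determinant is proportional to
$\sinh^2u+|\Pi\hat n|^2$. For the triplet $|\Pi_q\hat n|^2=\sigma/2$, and for the quartet
$|(1-\Pi_q)\hat n|^2=1-\sigma/2$. The zeros give the first line of (\ref{spec}). Applying
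$-2\int d^4p/(2\pi)^4$ to the logarithm gives (\ref{Vt}).

Integrating out $E_R$ adds $(M_E\ell)^2/u$ to the $q'$ entries of the quartet. Its determinant
becomes proportional to
\begin{equation}
\cosh^2u-\frac\sigma2\,(1+\epsilon_E)\,,\qquad
\epsilon_E=\frac{(M_E\ell)^2}{u\tanh u+(M_E\ell)^2}\leq\frac{(M_E\ell)^2}{u\tanh u}\,.
\end{equation}
Together with $\int_0^\infty du\,u^2/(\sinh u\cosh u)=7\zeta(3)/8$, this proves (\ref{muE}).

\subsection*{The gauge fields}

The broken part of a generator $t$ has squared norm $2|t\hat n|^2$. This is $\sigma/2$ for each
generator of $SU(2)_L$. For $N=7$ it is $1-\sigma$ for two generators of $SU(2)'$ and zero for the
third. For $N=8$ it is $(1-\sigma)/2$ for all three. The two groups do not mix, since they act on
orthogonal subspaces. With $u=pL$, the quadratic form is
\begin{eqnarray}
&&\frac u{g_*^2L^2\sinh u\cosh u}\Big[D\,(W_a^2+W_a'^{\,2})+D_YB^2\nonumber\\
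&&\qquad+\,\frac\sigma2\big(W_1^2+W_2^2+(W_3-B)^2\big)
+w(1-\sigma)\sum_{a=1}^{N-5}W_a'^{\,2}\Big]\,.
\label{gker}
\end{eqnarray}
Its determinant gives (\ref{Vg}), and its expansion at small $u$ gives (\ref{match}) and
(\ref{obl}).

To bound (\ref{muW}) we use $D\geq(1+r)\sinh^2u$, partial fractions and the formula
\begin{equation}
\iu\frac{u^3}{\sinh^2u+\sin^2(x/2)}=\frac3{2\sin x}\sum_{j\geq1}\frac{\sin jx}{j^4}\,,
\label{clausen}
\end{equation}
which follows by differentiating the potential of one tower. For $r=2.22$ the integral in
(\ref{muW}) is below $0.102$.

\subsection*{The fields $\chi$}

Let a Majorana mode of mass $m$ have real profiles $a_\xi(y)$ and $a_\eta(y)$, and set
$z=a_\xi+ia_\eta$. The bulk equation is $k_\chi\partial_yz=-imz$. In the plane in which $\hat n$
rotates, eq.~(\ref{chibc}) gives
\begin{equation}
z(L)=\big(c_1e^{i(\beta-\nu)},\ ic_2e^{-i(\beta+\nu)}\big)\,,\qquad \nu=m\ell_\chi\,,
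\end{equation}
with $c_{1,2}$ real. At $y=L$, $z$ must be imaginary along $(\sin\theta,\cos\theta)$ and real along
$(\cos\theta,-\sin\theta)$. A solution exists if
\begin{equation}
\cos^2\theta\,\sin(\beta-\nu)\sin(\beta+\nu)+\sin^2\theta\,\cos(\beta-\nu)\cos(\beta+\nu)=0\,,
\end{equation}
that is, if $\sin^2\nu=\sigma_\chi$. The roots $\pm\nu$ combine into one Dirac fermion. The opposite
condition at $y=0$ shifts $\nu$ by $\pi/2$. This gives the second line of (\ref{spec}) and
eq.~(\ref{Vchi}).

For eq.~(\ref{loop}) we use $\widehat S=(g^2/4)\big(\Pi_V'(0)-\Pi_A'(0)\big)$. A unit current
between fermions of signed masses $m_1$ and $m_2$ has
\begin{equation}
\Pi'(0)=\frac1{4\pi^2}\int_0^1\!dt\,t(1-t)\Big(2\ln\frac{\bar\mu^2}{X}+\frac{m_1m_2}X-1\Big)\,,
\qquad X=(1-t)m_1^2+t\,m_2^2\,.
\end{equation}
The vector current has $m_1=m_2=M$. The axial current connects $M$ to $\pm{\cal M}$ with weights
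$(1\pm M/{\cal M})/2$, where ${\cal M}^2=M^2+y_\chi^2v^2/2$. At first order in $v^2$, each of the
three doublets gives $\Pi_V'-\Pi_A'=y_\chi^2v^2/(32\pi^2M^2)$. The value of $W_{\rm loop}$ is the
usual $q^4$ term in the vacuum polarization of a Dirac doublet.

\section{Uniqueness of the Vacuum}

Every fermion term in the one-loop potential is minus the logarithm of a function affine in $\sigma$.
This remains true for non-zero $M_E$ and $\delta$. All such terms are convex, so we may drop any of
them in a lower bound on $V''$. We assume (\ref{cond}), write ${\cal S}=\sinh^2u$, and omit the common
factor $(16\pi^2L^4)^{-1}\int_0^\infty du\,u^3$.

The colored towers contribute $12k^4/(2{\cal S}+\sigma)^2$ to $V''$. Since $D\geq{\cal S}$ and
$D_Z\geq{\cal S}/1.4$, the $W$ and $Z$ towers contribute at least
$-3(2+1.96)/(2{\cal S}+\sigma)^2$. The sum of these terms is positive for all $\sigma$.

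The antiperiodic $\chi$ towers and the $SU(2)'$ towers contribute
\begin{equation}
\frac{16k_\chi^4\cos^22\beta}{({\cal S}+1-\sigma_\chi)^2}-\frac{3(N-5)}{(D/w+1-\sigma)^2}\,.
\label{second}
\end{equation}
For $\sigma\leq1/2$ we have $\sigma_\chi\geq\sigma$. The first numerator is at least 12 and the second
at most 9, so (\ref{second}) is positive.

For $\sigma>1/2$ we have $\sigma_\chi\geq1/2$. Integrate (\ref{second}) from $1/2$ to $\sigma$ and use
$(N-5)w\leq2$. The result is at least $\sigma-1/2$ times
\begin{equation}
\frac{12}{({\cal S}+1/2)^2}-\frac6{{\cal S}({\cal S}+1/2)}\,.
\end{equation}
The first $u$ integral is $9\zeta(3)/32>0.338$. By (\ref{clausen}), the second is
$3\zeta(3)-3\sum_{j\geq0}(-1)^j(2j+1)^{-4}<0.640$. The combination is positive, because
$12\times0.338>6\times0.640$.

Hence $V'$ increases strictly on $0<\sigma\leq1/2$, and $V'(\sigma)>V'(1/2)$ for $\sigma>1/2$. A zero
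of $V'$ below $1/2$ is therefore its only zero and is the global minimum.

\section{The Two-Loop Potential}

Set $M_E=0$. After rescaling $y$ by $k$, the system formed by $\Psi$ and the gluons is Lorentz
invariant on an interval of length $\ell$. Gluon vertices act trivially on $SO(N)$ indices, so only the
two components spanned by $\Pi_q\hat n$ and $(1-\Pi_q)\hat n$ matter. They unfold into one Dirac field
on the covering circle, with masses $(j+x_i/2\pi)m_T$, $j\in\Z$. Here $x_i=x\equiv2m_t\ell$ for the
triplet and $x_i=x+\pi$ for the quartet. The gluons of $SU(3)\times SU(4)$ have twist $x_a=0$, and the
24 off-diagonal ones have $x_a=\pi$.

In Feynman gauge the gluon propagator is half the sum of a direct and a reflected term
\cite{GGH,CMSch}. The reflected term reverses the fifth momentum and carries the matrix
${\cal R}={\rm diag}(1,\dots,1,-1)$. The fermion line conserves the fifth momentum, so the reflected term
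contributes only for gluon zero modes. With $K=P-Q$ and $d=4-2\epsilon$,
\begin{equation}
V_2=\frac{g_s^2}4\sum_{a,i,i'}|t^a_{ii'}|^2\sum_{P_5,Q_5}\int\!\frac{d^dp\,d^dq}{(2\pi)^{2d}}\,
\frac{{\rm tr}\big[\gamma_M\sla P\gamma_N\sla Q\big]}{P^2Q^2K^2}
\big(\delta_{MN}+{\cal R}_{MN}\,\delta_{K_5,0}\big)\,.
\end{equation}
We write $J(m)=\int d^dp\,(2\pi)^{-d}(p^2+m^2)^{-1}$.

\subsection*{The direct term}

This term is finite. The trace is $-6(P^2+Q^2-K^2)$, so the integrals factorize into the sums
\begin{equation}
\sum_jJ\big((j+x/2\pi)m_T\big)=\frac{m_T^2}{16\pi^4}F(x)\,,\qquad
F(x)=\sum_{j\geq1}\frac{\cos jx}{j^3}\,.
\end{equation}
Up to a constant,
\begin{eqnarray}
V_{\rm dir}&=&\frac{3g_s^2m_T^4}{512\pi^8}\Big\{4\big[F(x)-F(0)\big]^2
+\frac{15}2\big[F(x+\pi)-F(0)\big]^2\nonumber\\
&&\hspace{2cm}+\,12\big[F(x)-F(\pi)\big]\big[F(x+\pi)-F(\pi)\big]\Big\}\,.
\end{eqnarray}
The three terms come from the $SU(3)$, $SU(4)$ and off-diagonal gluons. Since
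$F(x+\pi)=-\frac34\zeta(3)+\frac12x^2\ln2+O(x^4)$, the $x^2$ term in braces is
$-\frac{21}8\zeta(3)\,x^2\ln2$. The colored one-loop term which defines $-\mu_0^2$ is
$-9\zeta(3)m_T^4x^2/32\pi^6$. Therefore
\begin{equation}
\kappa_{\rm dir}=-\frac{g_s^2}{16\pi^2}\,\frac78\ln2\,.
\label{kdir}
\end{equation}

\subsection*{The reflected term}

Now $P_5=Q_5=m$, and the trace is
\begin{equation}
4\big[(3-d)\,p\cdot q-(d+1)m^2\big]=2(3-d)(P^2+Q^2-K^2)-16m^2\,.
\end{equation}
The integral of $1/(P^2Q^2K^2)$ has the standard value $-(d-2)J^2/[2(d-3)m^2]$. A fermion component
with Casimir $C_2$ thus contributes
\begin{equation}
V_{\rm ref}=\frac{g_s^2C_2}2\,\frac{(d-1)^2}{d-3}\sum_jJ(m_j)^2\,.
\end{equation}
We insert $J=-(m^2/16\pi^2)(\bar\mu^2/m^2)^\epsilon\,[1/\epsilon+1+O(\epsilon)]$ and use Hurwitz's
formula
\begin{equation}
\sum_{j\in\Z}\Big|j+\frac x{2\pi}\Big|^s
=-\frac{4\,\Gamma(s+1)\sin(\pi s/2)}{(2\pi)^{s+1}}\sum_{j\geq1}\frac{\cos jx}{j^{s+1}}\,.
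\end{equation}
With $l_j=\ln(2j\ell\bar\mu)+\gamma_E-25/12$, the reflected term and the one-loop potential of the same
tower are
\begin{eqnarray}
V_{\rm ref}&=&\frac{9g_s^2C_2}{16\pi^2}\,\frac3{16\pi^2\ell^4}\sum_{j\geq1}\frac{\cos jx}{j^5}
\Big(\frac1\epsilon+\frac83+4l_j\Big)\,,\\
V_1&=&\frac3{16\pi^2\ell^4}\sum_{j\geq1}\frac{\cos jx}{j^5}
\Big[1+\epsilon\Big(\frac32+2l_j\Big)\Big]\,.
\end{eqnarray}
Since $V_1\propto\ell^{-d}$, the pole is removed by the boundary kinetic counterterm
$\ell\to\ell\,(1+9g_s^2C_2/64\pi^2\epsilon)$. This subtracts $1/\epsilon+1+2l_j$ from the bracket in
$V_{\rm ref}$ and leaves $5/3+2l_j$.

At order $x^2$, this bracket is averaged with the weight $1/j^3$ for the triplet and $(-1)^j/j^3$ for the
quartet. The two averages are ${\cal A}$ and ${\cal A}-\frac23\ln2$, where
\begin{equation}
{\cal A}=2\ln\frac{2\pi\bar\mu}{m_T}+2\gamma_E-\frac52-2\,\frac{\zeta'(3)}{\zeta(3)}\,.
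\end{equation}
The one-loop mass terms of the triplet and the quartet are $-\mu_0^2$ and $+\mu_0^2$. Hence
\begin{equation}
\kappa_{\rm ref}=\frac{9g_s^2}{16\pi^2}\Big[\frac{15}8\Big({\cal A}-\frac23\ln2\Big)-\frac43{\cal A}\Big]
=\frac{g_s^2}{16\pi^2}\Big(\frac{39}8{\cal A}-\frac{45}4\ln2\Big)\,.
\end{equation}
Adding (\ref{kdir}) gives eq.~(\ref{kappa}).

There are two independent checks. First, the counterterm reproduces the known shift of KK fermion masses,
$\delta m/m=\frac94(g_s^2C_2/16\pi^2)\ln(\Lambda^2/\bar\mu^2)$ \cite{CMSch}. Second, at small $x$ the direct
and reflected terms contain $g_s^2C_2m_t^4\ln^2m_t^2/(16\pi^2)^2$ with coefficients $3/2$ and $9/2$ per color.
Their sum, 6, is the coefficient in the four-dimensional two-loop potential \cite{FJJ}.

\end{document}
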